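# A Borel–Weil theorem for Lie algebras of vector fields on affine varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a smooth divisor $D$ in a smooth variety $Y$ we attach sheaves of modules for the vector fields with poles along $D$. On a torus they give the bounded modules. Let $Y$ be projective of dimension at least 2 and let $D$ be a hyperplane section. We prove that if $Y$ contains no lines, then these sheaves have no higher cohomology and the Lie algebra of vector fields on $Y\setminus D$ acts irreducibly on their global sections. For a general hypersurface in $\mathbb A^{n+1}$ the action is irreducible exactly when the degree is at least $2n$. We also give a character formula, and construct simple free field modules for every smooth affine variety of dimension at least 2.

**Mathematics Subject Classification (2020):** 17B66, 17B69, 14E18.

**Key words:** Lie algebra of vector fields, vertex algebras, bounded modules, arc spaces.

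## 0. Introduction.

The highest weight modules of the Virasoro algebra have analogues for vector fields on a torus, namely the bounded modules of Berman and Billig [BB]. Billig, Molev and Zhang [BMZ] asked for their characters and described a family of them on the 2-torus. Billig and Futorny [BF1] gave free field realizations in all dimensions, outside an exceptional family related to the chiral de Rham complex [MSV]. They then proved that tensor modules and bounded modules account for all simple weight modules with finite multiplicities [BF2]. Billig [B2] extended the free field construction to products $\mathbb C^*\times X_0$.

All of this depends on a factor $\mathbb C^*$, which supplies a grading and infinitely many annihilation operators. For an arbitrary affine variety, the known simple modules of [BFN] are gauge modules and Rudakov modules, which generalize tensor fields and distributions at a point. The aim of this paper is to construct the analogues of the highest weight modules.

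We replace the grading by the order of pole along a divisor at infinity. Let $Y$ be a smooth projective variety with a smooth hyperplane section $D$, and let $X=Y\setminus D$. The bounded modules glue to sheaves $\mathcal F$ on $D$, and $\operatorname{Vect}(X)$ acts on $H^0(D,\mathcal F)$. Only a finite-dimensional space of vector fields on $X$ is regular along $D$. Thus $\operatorname{Vect}(X)$ consists essentially of creation operators, and one would expect many submodules.

Our main result, Theorem 1.2, says that nevertheless $H^0(D,\mathcal F)$ is simple whenever $Y$ contains no lines. Conversely, a line in $X$ with unobstructed deformations produces a submodule. After a Veronese re-embedding, the theorem applies to every smooth projective variety of dimension at least 2.

The proof has three steps.

1. A Sugawara type relation, extending relation (0.2) of [BMZ], recovers all the free fields from vector fields. It requires infinite sums, which are not available in $\operatorname{Vect}(X)$.
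2. In the absence of lines, the space $Z$ of formal arcs transversal to $D$ is affine. With functions on $Z$ as coefficients, one can form vector fields that vanish to high order along the arc. These serve as the missing annihilation operators.
3. The coefficients are produced inside the enveloping algebra. The determinant $\det f_i(p_j)$ of suitable functions at $2d+1$ points of an arc has a Wronskian as its leading term, and we insert such determinants into products of $2d+1$ vector fields.

The local formulas of Section 2 are a form of those in [L], [B1], [BF1], [B2]. Their interpretation through formal loops is that of [KV]. In Sections 5 and 6 we replace a submodule by a space of maps into it, in the spirit of the $A$-cover of [BF2]. The filtration of $\operatorname{Vect}(X)$ by poles at infinity was recently used by Bouaziz [Bo] to prove finite generation.

We exclude the value $h=0$ of the Virasoro weight throughout; the chiral de Rham complex occurs at that value. We also leave open the case where $Y$ contains lines but all of them are obstructed or lie in $D$.

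## 1. Representations of the Lie algebra of vector fields on an affine variety.

We work over $\mathbb C$. Let $Y$ be a smooth connected variety of dimension $N+1\ge2$, and let $D$ be a smooth connected divisor with normal bundle $\mathcal N$. Let $\mathfrak W$ be the sheaf on $D$ of vector fields on the formal neighbourhood of $D$ with poles along $D$. Let $\mathfrak W_{\ge0}$ be the subsheaf of regular vector fields tangent to $D$.

For a rational $GL_N$-module $W$ and $k\in\mathbb Z$, the sheaf $\mathfrak W_{\geq 0}$ acts by Lie derivatives on the tensor bundle
$$\mathcal T(W,k)=W(\Omega^1_D)\otimes\mathcal N^{k}.$$
Suppose that $W$ is irreducible. Let $E^j_i$ be the matrix units and $I=\sum E^i_i$. Let $h_W$ be the scalar by which
$$\frac1{2(N+1)}\Big(\sum_{i,j}E^j_iE^i_j+I^2\Big)-\frac12 I$$
acts on $W$. We always assume that $h=k-h_W\ne0$. For each $W$ this excludes at most one $k$.

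**Theorem 1.1.** *There is a sheaf $\mathcal F=\mathcal F(W,k)$ of $\mathfrak W$-modules on $D$ with the following property. For every sufficiently small affine open $U\neq\emptyset$, the module $\mathcal F(U)$ is the simple quotient of the $\mathfrak W(U)$-module induced from the $\mathfrak W_{\ge0}(U)$-module $\mathcal T(W,k)(U)$.*

For $Y=\mathbb A^1\times(\mathbb C^*)^N$ and $D=\{0\}\times(\mathbb C^*)^N$, the space $\mathcal F(D)$ is a bounded module of [BF1].

Now let $Y$ be closed in a projective space and let $D$ be a smooth hyperplane section. Put
$$X=Y\setminus D,\qquad A=\mathcal O(X),\qquad \mathfrak g=\operatorname{Der}A,\qquad F=F(W,k)=H^0(D,\mathcal F).$$

**Theorem 1.2.** *(a) Suppose that $Y$ contains no lines. Then $H^i(D,\mathcal F)=0$ for $i>0$, and $F$ is a non-zero simple $\mathfrak g$-module. Different pairs $(W,k)$ give non-isomorphic modules.*

*(b) Suppose that $Y$ contains a line $\ell\not\subset D$ with $H^1(\ell,\mathcal N_{\ell/Y})=0$. Then $F$ is not simple.*

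**Corollary 1.3.** *Let $X\subset\mathbb A^{n+1}$, $n\geq2$, be a general hypersurface of a given degree. Then $F$ is simple if and only if the degree is at least $2n$.*

To state the character formula, let $L_{gl}(W)$ be the simple level 1 module for $\widehat{gl}_N$ with top $W$. Let $L_{Vir}(h)$ be the simple Virasoro module with highest weight $h$ and central charge $0$. Grade both starting from degree $0$, and define $GL_N$-modules $\mathbf F_j$ by
$$\bigoplus_{j\geq0} q^j\mathbf F_j=L_{gl}(W)\otimes L_{Vir}(h)\otimes\bigotimes_{n\ge1}\operatorname{Sym}_{q^n}\big(\mathbb C^N\oplus(\mathbb C^N)^*\big).$$

**Theorem 1.4.** *The sheaf $\mathcal F$ has a canonical exhaustive filtration $\mathcal T(W,k)=\mathcal F_0\subset\mathcal F_1\subset\dots$ such that*
$$\chi(D,\mathcal F_j/\mathcal F_{j-1})=\chi\big(D,\mathcal T(\mathbf F_j,k+j)\big).$$
*Put $F_j=H^0(D,\mathcal F_j)$. If none of the bundles $\mathcal T(\mathbf F_j,k+j)$ has higher cohomology, this number equals $\dim F_j/F_{j-1}$.*

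*In particular, let $Y$ be a surface of degree $e$, let $\kappa=\deg K_D$, and let $W(\Omega^1_D)=K_D^{a}$. If $e\ge|\kappa|$, $a\kappa+ke>\kappa$, and $24h+1$ is not a square, then*
$$\sum_{j\ge0}\dim(F_j/F_{j-1})\,q^j=\Big(\big(a-\tfrac12\big)\kappa+ke+e\,q\frac d{dq}\Big)\prod_{n\ge1}(1-q^n)^{-4}. \tag{1.1}$$

A variant of the construction works for every smooth affine variety of dimension at least 2; see Theorem 3.4.

## 2. Free fields along a divisor.

A *chart* is an affine open $Y'\subset Y$ with étale coordinates $t,x^1,\dots,x^N$ such that $U=Y'\cap D$ is non-empty and is given by $t=0$. Put $B=\mathcal O(U)$. The completion of $\mathcal O(Y')$ along $U$ is $B[[t]]$, and $\mathfrak W(U)$ is the free $B((t))$-module on $\partial_t,\partial_1,\dots,\partial_N$.

Let $B_\infty=B[\gamma^i_n\mid n\ne0]$, and put $\gamma_0^i=x^i$ and $\beta_{i,n}=\partial/\partial\gamma^i_n$ for $n\in\mathbb Z$. Let $\mathcal A$ be the algebra generated by $B_\infty$ and the $\beta_{i,n}$. Let $\mathfrak n\subset B_\infty$ be the ideal generated by the $\gamma^i_n$ with $n<0$. An $\mathcal A$-module is *smooth* if every vector is killed by a power of $\mathfrak n$, and by $\beta_{i,n}$ and $\gamma^i_{-n}$ for all large $n$.

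Consider the fields
$$\gamma^i(z)=\sum_n\gamma^i_nz^n,\qquad \beta_i(z)=\sum_n\beta_{i,n}z^{-n-1}.$$
For $f\in B((t))$, define $f(z)$ by substituting $t=z$ and $x=\gamma(z)$, using Taylor's formula at $\gamma_0$. On each vector of a smooth module, $f(z)$ acts as a Laurent series with coefficients in $B_\infty$. We write $\bar f(z)$ for its reduction modulo $\mathfrak n$.

A dot denotes $\partial/\partial z$. Normal ordering is ${:}a(z)b(z){:}=a(z)_+b(z)+b(z)a(z)_-$, where $a(z)_+$ contains the non-negative powers of $z$.

Let $Z$ be the scheme of formal curves in $Y$ that meet $D$ transversally. Over a chart such an *arc* is given by $t=z$, $x^i=\sum_{n\geq0}\gamma^i_nz^n$. Thus $\mathcal O(Z_U)=B[\gamma^i_n\mid n>0]\subset B_\infty$, and $\bar f(z)$ is the expansion of $f$ along the arc.

On $L=L_{gl}(W)\otimes L_{Vir}(h)$ we have the currents $E^j_i(z)$, with
$$E^k_i(z)E^l_j(z')\sim\frac{\delta^l_i\delta^k_j}{(z-z')^2}+\frac{\delta^l_iE^k_j(z')-\delta^k_jE^l_i(z')}{z-z'}.$$
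We also have the Virasoro field $T^{vir}(z)=\sum L_nz^{-n-2}$ of the second factor. Put
$$T=T^{gl}+T^{vir},\qquad T^{gl}=\frac1{2(N+1)}\Big(\sum_{i,j}{:}E^j_iE^i_j{:}+{:}II{:}\Big)+\frac12\dot I .$$

Let $\mathcal B$ be the algebra generated by $\mathcal A$, $\widehat{gl}_N$ and the Virasoro algebra. A *free field module* is a finite direct sum of $\mathcal B$-modules $M'\otimes L$, with $M'$ smooth and $h\neq0$.

For a vector field $\xi=\xi^0\partial_t+\sum\xi^i\partial_i$ and a form $\omega=\omega_0dt+\sum\omega_idx^i$ with coefficients in $B((t))$, put
$$\xi(z)=\sum_i{:}\beta_i(\xi^i-\xi^0\dot\gamma^i){:}+\sum_{i,j}(\partial_j\xi^i-\dot\gamma^i\partial_j\xi^0)E^j_i-\xi^0T, \tag{2.1}$$
$$\omega(z)=\omega_0+\sum_i\omega_i\dot\gamma^i. \tag{2.2}$$

**Lemma 2.1.** *The residues of (2.1) and (2.2) define, on every free field module, a representation of the semidirect product of $\mathfrak W(U)$ with the abelian Lie algebra of 1-forms.*

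**Proof.** First replace $L$ by the Fock space of fermions $b_i,c^i$, with $E^j_i={:}c^jb_i{:}$. Then $T^{gl}=\sum{:}\dot c^ib_i{:}$, and we take $T=T^{gl}$.

Let $P^i=\xi^i-\xi^0\dot\gamma^i$. The map sending $\xi$ to the evolutionary vector field $\gamma^i\mapsto P^i$ is a homomorphism of Lie algebras. Put $\iota_\xi=\operatorname{Res}\sum P^ib_i$ and $Q=\operatorname{Res}\sum\beta_ic^i$. Then $Q^2=0$ and $\operatorname{Res}\xi(z)=[Q,\iota_\xi]$. Only single contractions occur in the commutator of $[Q,\iota_\xi]$ with $\iota_{\xi'}$, so this commutator has its classical value $\iota_{[\xi,\xi']}$. Taking the bracket with $Q$ gives the required relation between vector fields.

On a general $L$, the modes of $E^j_i$ and $T$, together with $1$, span a Lie algebra with the same structure constants as for fermions. The failure of the required relation is therefore a sum $\sum C_\alpha\otimes e_\alpha$. Here $e_\alpha$ runs over these modes and $1$, and the operators $C_\alpha$ on $M'$ do not depend on $L$. The $e_\alpha$ are homogeneous and linearly independent on the fermionic Fock space. Hence all $C_\alpha$ vanish.

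Finally, the evolutionary vector field sends $\omega(z)$ to $(\operatorname{Lie}_\xi\omega)(z)$ up to a total derivative. ∎

Each vector is killed by $t^n\mathfrak W_{\geq0}(U)$ for large $n$. A polynomial $\omega$ in the forms acts on each vector as an element of $\rho(\omega)+\mathfrak n$. Here $\rho$ is the algebra homomorphism that sends a form to its residue along the arc, viewed as a function on $Z_U$. In particular, $\omega-\rho(\omega)$ is locally nilpotent.

Our basic example is the simple $\mathcal B$-module
$$\mathcal F_U=\mathcal O(Z_U)[\beta_{i,n}\mid n<0]\otimes L,$$
on which $\gamma^i_n=-\partial/\partial\beta_{i,n}$ for $n<0$. The operator $-t\partial_t$ is diagonalizable on it, with lowest eigenspace $B\otimes W$.

By (2.1), a vector field $\sum\xi^i\partial_i+ft\partial_t$ with $\xi^i,f\in B$ acts on this eigenspace as $\sum\xi^i\partial_i+\sum\partial_j\xi^iE^j_i-kf$, and $t\mathfrak W_{\ge0}(U)$ kills it. So the eigenspace is $\mathcal T(W,k)(U)$. A form with a logarithmic pole acts on it by multiplication by its residue.

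## 3. Relations and approximation in free field modules.

For $f\in B$ write
$$(x^i\otimes1-1\otimes x^i)(x^j\otimes1-1\otimes x^j)(1\otimes f)=\sum_\alpha f^{ij}_\alpha\otimes g^{ij}_\alpha .$$

**Proposition 3.1.** *In every free field module,*
$$\sum_{i,j,\alpha}{:}(f^{ij}_\alpha\partial_i)(z)\,(g^{ij}_\alpha\partial_j)(z){:}=2(N+1)\big((f\partial_t)(z)+f(z)T^{vir}(z)\big). \tag{3.1}$$

**Proof.** The left side is the constant term in $z-z'$ of the operator product. We compute it by Wick's theorem, using $\gamma(z)-\gamma(z')=(z-z')\dot\gamma(z')+\dots$.

Put $\mathsf a=\sum{:}\beta_if\dot\gamma^i{:}$ and $\mathsf b=\sum\partial_lf\,\dot\gamma^jE^l_j$. The double contraction of the two $\beta$ terms cancels the central term in the product of the two currents. Terms that contain a $\beta$ and no contraction vanish at $z=z'$. The remaining contributions are the following.

- Single contractions between the two $\beta$ terms give $-2(N+1)\mathsf a$.
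- The first $\beta$ contracted with the coefficient of the second current gives $-(N+2)\mathsf b-\dot fI$.
- The second $\beta$ contracted with the coefficient of the first current gives $-(N+1)f\dot I$.
- The two currents give $-N\mathsf b+\dot fI-f\big(\sum{:}E^j_iE^i_j{:}+{:}II{:}\big)$.

The sum is $-2(N+1)(\mathsf a+\mathsf b+fT^{gl})$, while $(f\partial_t)(z)=-\mathsf a-\mathsf b-fT$. ∎

**Proposition 3.2.** *Every $\mathfrak W(U)$-submodule $S$ of a free field module is a $\mathcal B$-submodule.*

**Proof.** By (3.1), $S$ is stable under the modes of $f(z)T^{vir}(z)$ for all $f\in B$. Taking $f=1$, we see that $S$ is a Virasoro submodule, so it is graded by $L_0$. Separating homogeneous components gives $f_nL_jS\subset S$ for all modes $f_n$ of $f(z)$ and all $j$.

Since $h\neq0$, the space $S$ is a direct sum of non-trivial simple Virasoro modules. Hence $S=\sum_jL_jS$, and $f_nS\subset S$. Taylor's formula
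$$f=\sum_\alpha(\partial^\alpha f)(z)\,(\gamma_0-\gamma(z))^\alpha/\alpha!$$
now shows that $S$ is stable under $B_\infty$. Finally, $\beta_i(z)=\partial_i(z)$ and $E^j_i(z)=(x^j\partial_i)(z)-{:}\beta_i\gamma^j{:}$. ∎

**Proof of Theorem 1.1.** By Proposition 3.2, $\mathcal F_U$ is simple over $\mathfrak W(U)$. The module induced from $\mathcal T(W,k)(U)$ is graded by $t\partial_t$. It therefore has a largest submodule meeting $\mathcal T(W,k)(U)$ trivially, and $\mathcal F_U$ is the quotient by this submodule. The same argument applies to the semidirect product of Lemma 2.1, inducing from $\mathfrak W_{\ge0}$ and the logarithmic forms.

Hence two charts give modules over their intersection that are related by a unique isomorphism equal to the identity on $\mathcal T(W,k)$. By uniqueness, these isomorphisms are compatible with restriction and satisfy the cocycle condition. They glue the sheaves $U\mapsto\mathcal F_U$ to a sheaf $\mathcal F$, on which both vector fields and 1-forms act. ∎

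Let $X$ be a smooth affine variety with $A=\mathcal O(X)$ and $\mathfrak g=\operatorname{Der}A$. Suppose that a chart satisfies $Y'\setminus D=X_g=\{g\ne0\}$ for some $g\in A$. Let a commutative algebra $\mathcal P$ act on a free field module $M$, commuting with $\mathcal B$. Call $\phi\in\mathcal P\otimes A$ *small* if the coefficients of $\bar\phi(z)$ at non-positive powers of $z$ act locally nilpotently on $M$.

**Lemma 3.3.** *Suppose that $\phi=1-gf$ is small for some $f\in\mathcal P\otimes A$. Then on any finite-dimensional subspace of $M$, each element of $\mathcal B$ agrees with an element of $\mathcal P\otimes U(\mathfrak g)$.*

**Proof.** Let $w\in M$. The coefficients of $\phi(z)$ at non-positive powers of $z$ lie in an ideal of $\mathcal P\otimes B_\infty$, a power of which kills $w$. Hence $\phi(z)^nw\in z^{n-C}M[[z]]$, with $C$ independent of $n$. Apply this to $w$ and to the finitely many non-zero vectors $\beta_{i,j}w$ with $j\geq0$. By (2.1), for each $\xi\in\mathfrak W(U)$ we get $(\phi^n\xi)w=0$ for all large $n$.

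If $\xi\in g^{-p}\mathfrak g$, then $(1-\phi^n)^p\xi$ lies in $\mathcal P\otimes\mathfrak g$, and for large $n$ it acts on $w$ as $\xi$ does. Moreover, $\mathfrak g[g^{-1}]$ is $t$-adically dense in $\mathfrak W(U)$. So every $\mathcal P\otimes U(\mathfrak g)$-submodule of $M$ is stable under $\mathfrak W(U)$, and hence under $\mathcal B$ by Proposition 3.2. It remains to apply this to cyclic submodules of $M\oplus\dots\oplus M$. ∎

Now let $X$ be any smooth connected affine variety of dimension at least 2. Choose a normal projective compactification whose boundary is the support of a hyperplane section, and let $D$ be a component of the boundary. Removing a suitable hypersurface gives a chart with $Y'\setminus D=X_g$.

Choose an arc $\zeta\in Z_U$ for which $z,x^1(z),\dots,x^N(z)$ are algebraically independent. For $p\geq0$, let $M_{\zeta,p}$ be the $\mathcal A$-module generated by a vector killed by $\mathfrak n$, by the maximal ideal of $\zeta(0)$ in $B$, by $\gamma^i_n-\gamma^i_n(\zeta)$ for $0<n\le p$, and by $\beta_{i,n}$ for $n>p$. It is smooth and simple.

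**Theorem 3.4.** *For all sufficiently large $p$, all irreducible finite-dimensional $gl_N$-modules $W$ and all $h\in\mathbb C^*$, the modules $M_{\zeta,p}\otimes L$ are simple and pairwise non-isomorphic over $\operatorname{Vect}(X)$.*

**Proof.** Expansion along $\zeta$ embeds $A$ in $\mathbb C((z))$. The orders of the non-zero elements of $A$ form a semigroup. It generates $\mathbb Z$ as a group, because $t$ lies in the fraction field of $A$. It contains a negative number, because $\zeta(0)\notin X$. It contains a positive number, since otherwise $A$ would have at most linear growth. So this semigroup is $\mathbb Z$.

Hence there is $f\in A$ with $1-gf=O(z)$ along $\zeta$. This element is small on $M_{\zeta,p}\otimes L$ for large $p$. Lemma 3.3, with $\mathcal P=\mathbb C$, shows that $\mathfrak g$-submodules and graphs of $\mathfrak g$-isomorphisms are stable under $\mathcal B$. Over $\mathcal B$ the modules are simple and pairwise non-isomorphic. ∎

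## 4. Arcs at infinity.

We return to the projective setting. A chart is *standard* if it has the following form: $Y'$ is the complement of a hypersurface of some degree $\nu$, and $t=1/s$, $x^i=y_i/s$ for affine-linear functions $s,y_i$ on the ambient affine space. The equation of the hypersurface gives $g\in A$ with $Y'\setminus D=X_g$, and $t^\nu g$ is a unit on $Y'$. We fix a finite cover of $D$ by standard charts.

In the rest of this section $Y$ contains no lines. We use the following result.

**[BGI, Lemma 34].** *A zero-dimensional subscheme of projective space of length at most $2d+1$ imposes independent conditions on forms of degree $d$, unless it meets a line in a subscheme of length at least $d+2$.*

The length of the intersection of a line with $Y$ is bounded by the degrees of the equations of $Y$. So, for large $d$, every subscheme of $Y$ of length $m=2d+1$ imposes independent conditions on forms of degree $d$.

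Let $A_d\subset A$ consist of the polynomials of degree at most $d$. Let $Z_d$ be the variety of arcs modulo $z^m$, and let $R_d=\mathcal O(Z_d)$. The *Wronskian* $r(f_1,\dots,f_m)\in R_d$ of $f_1,\dots,f_m\in A_d$ is the determinant of the coefficients of the $\bar f_i(z)$ at $z^{-d},\dots,z^d$. It does not depend on the chart, since a change of parameter $z\mapsto\lambda z+\dots$ multiplies it by $\prod_{n=-d}^d\lambda^n=1$. Let $V\subset R_d$ be the span of the Wronskians.

**Lemma 4.1.** *For all large $d$ the following hold.*

*(a) At each point of $Z_d$, the expansion map $A_d\to z^{-d}\mathbb C[[z]]/z^{d+1}\mathbb C[[z]]$ is onto.*

*(b) $Z_d$ is affine, and $R_d$ is finite over the subalgebra generated by the Wronskians $r(1,f_2,\dots,f_m)$.*

*(c) $1\in V+V^2+\dots+V^l$ for some $l$.*

*(d) For each of the fixed charts, some $f_1,\dots,f_m\in gA_{d-\nu}$ have a non-zero Wronskian.*

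**Proof.** Part (a) restates the independence of conditions.

(b) We first check that the Wronskians $r(1,f_2,\dots,f_m)$ define a proper map from $Z_d$ to an affine space. Let $O=\mathbb C[[\epsilon]]$ with fraction field $K$. Take a $K$-point of $Z_d$ at which these Wronskians lie in $O$. Its base point extends to an $O$-point of $D$. Choose $s$ so that the limit lies in the ambient affine chart with coordinates $t=1/s$ and $y_j/s$.

These coordinates generate an $O$-subalgebra $\Lambda$ of $K[z]/(z^m)$. Each of them is an element of $O$ plus a nilpotent, so $\Lambda$ is a lattice. It contains $\Lambda_0=O[z]/(z^m)$. The algebra $\Lambda/\epsilon\Lambda$ defines a subscheme of $Y$ of length $m$. By Nakayama's lemma, $t^dA_d$ spans $\Lambda$ over $O$.

Our Wronskians are, up to sign, the maximal minors of the map from $t^dA_d$ to $\big(K[z]/(z^m)\big)/Kz^d$. Since they lie in $O$, we get $\Lambda\subset\Lambda_0+Kz^d$. If $\lambda z^d\in\Lambda$, then $\lambda z^{d+1}\in\Lambda$, which forces $\lambda\in O$. Thus $\Lambda=\Lambda_0$, and the point extends over $O$. This proves properness.

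Next, $Z_d$ contains no complete curve. On a complete irreducible curve all Wronskians would be constant, and so would the kernel of the map in (a). This kernel has codimension $m$ in $A_d$. Since $Z_d\to D$ is affine, the image of the curve in $D$ is a curve; choose $m$ distinct points on it.

View $A_d$ as a space of forms of degree $d$. The forms in the kernel vanish at the chosen points, and the points impose independent conditions. So the kernel consists of all forms vanishing at them. It then contains $1\in A_d$, whose form vanishes on $D$. This is absurd, so our proper map is finite.

(c) By (a), the Wronskians have no common zero. By (b), $R_d$ is finite over $\mathbb C[V]$. So $V$ generates the unit ideal of $\mathbb C[V]$.

(d) Take an arc with $x^1(z)=\gamma^1_0+z^3$. Along it, $s=z^{-1}$ and $y_1-\gamma^1_0s=z^2$. For $d\ge3\nu+3$, the monomials of degree at most $d-\nu$ in these two functions give every $z^n$ with $\nu-d\le n\le d+\nu$. Now multiply by $g$, which is $z^{-\nu}$ times a unit. ∎

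Let $\mathcal R$ be the symmetric algebra of the vector space $\Omega^1(X)$. It acts on $\mathcal F$, and residues give a homomorphism $\rho:\mathcal R\to\mathcal O(Z)=\bigcup R_d$.

**Proposition 4.2.** *The homomorphism $\rho$ is surjective.*

**Proof.** Let $R$ be its image. For $f,f'\in A_d$ we have $\rho(f\,df')=\sum_{0<|n|\le d}n\bar f_{-n}\bar f'_n$, where the subscripts denote Laurent coefficients. Hence
$$\operatorname{Pf}\big(\rho(f_i\,df_j)\big)_{2\le i,j\le m}=\pm\, d!\;r(1,f_2,\dots,f_m).$$
By Lemma 4.1(b), each $R_d$ is integral over $R$.

For an affine-linear function $y$ and $n\ge2$, the coefficient of $z^n$ in the expansion of $y/s$ is $-\rho(ys^{n-2}ds)$. So, locally over $D$, the functions on $Z$ are generated by $R$ and the functions on $Z_d$. As $Z$ and $Z_d$ are affine, $\mathcal O(Z)=R\cdot R_d$. This is a finite $R$-module.

The algebra $R$ has countable dimension, so its maximal ideals have residue field $\mathbb C$. By Nakayama's lemma, it now suffices to show that $R$ separates points and tangent vectors of $Z$.

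Suppose that $R$ does not separate two distinct arcs $\zeta,\zeta'$, or kills a non-zero tangent vector at $\zeta$. Choose $s$ so that $z=1/s$ is a parameter on the arcs involved. Let $\delta:A\to\mathbb C((z))$ be the difference of the two expansions, or the derivation given by the tangent vector. Testing with the forms $fs^nds$ shows that $\delta(A)\subset\mathbb C[s]$.

For a general linear function $y$, the polynomial $p=\delta y$ is non-zero. Let $\bar y$ be the expansion of $y$ along $\zeta$. Then $\delta(y^n)$ equals $\bar y^n-(\bar y-p)^n$ in the first case and $np\bar y^{n-1}$ in the second. The case $n=2$ shows that $\bar y$ is a rational function of $s$. Large $n$ show that it has no finite poles. So $\bar y$ is a polynomial in $s$ of degree at most 1.

General linear functions span all linear functions. Hence $\zeta$ is the germ of a line, and this line lies in $Y$. This is a contradiction. ∎

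**Corollary 4.3.** *We have $F\ne0$, and $H^i(D,\mathcal F)=0$ for $i>0$.*

**Proof.** In each chart $\mathcal F$ is a direct sum of copies of $\mathcal O_U$, so the Čech complex of our cover computes its cohomology. This is a complex of $\mathcal R$-modules.

Let $\theta\in\mathcal R$ be such that $\{\rho(\theta)\neq0\}$ is non-empty and lies over one chart $U$ of the cover. In any chart, inverting $\theta$ is the same as inverting $\rho(\theta)$. So restriction from an intersection $U'$ of charts to $U'\cap U$ becomes bijective after inverting $\theta$. The localized Čech complex therefore has cohomology only in degree $0$, where it is $\mathcal F_U[\theta^{-1}]\neq0$.

Since $Z$ is affine and $\rho$ is onto, such elements $\theta$, together with $\ker\rho$, generate the unit ideal of $\mathcal R$. The elements of $\ker\rho$ act locally nilpotently. Both claims follow. ∎

## 5. Differential operators with values in a submodule.

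We still assume that $Y$ contains no lines. Fix $d$ as in Lemma 4.1, with $d\geq\nu$ for all the fixed charts. Fix one of these charts $U$, and regard $F$ as a subspace of $\mathcal F_U$. The key step is the following.

**Proposition 5.1.** *Every non-zero $\mathfrak g$-submodule $S\subset F$ contains a vector $w\ne0$ with $\mathfrak nw=0$ and $R_dw\subset S$.*

Given finitely many functions $r_j\in\mathcal O(Z_U)$, let $\mathcal P=\mathbb C[u_j]$, and let $\mathcal P_n$ be its component of degree $n$. Let $G=G(r)$ be the space of maps $c:\mathcal P\to\mathcal F_U$ of the form
$$c(P)=\sum_{|\alpha|\le C}(\partial^\alpha P)(r)\,w_\alpha,\qquad w_\alpha\in\mathcal F_U. \tag{5.1}$$
The algebra $\mathcal B$ acts on $G$ through the values, and this makes $G$ a free field module. The algebra $\mathcal P$ acts by $(Pc)(P')=c(PP')$. The two actions commute, and each $u_j-r_j$ is locally nilpotent on $G$.

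In this section the $r_j$ are Wronskians that span $V$. We choose $r_1=r(f_1,\dots,f_m)\ne0$ as in Lemma 4.1(d). For $1\le i\le m$, we let $r_{i+1}$ be the Wronskian obtained from $r_1$ by replacing $f_i$ with $1$.

**Lemma 5.2.** *There is a finite-dimensional subspace $G_0\subset G$ such that, for every large even $n$, some $c_n\in G_0$ satisfies $0\ne c_n(\mathcal P_n)\subset S$.*

**Proof.** Choose $0\neq v\in S$, and a positive power $\psi$ of $g$ with $\psi\partial_1\in\mathfrak g$. Define $\mu:A^{\otimes m}\to S$ by
$$\mu(a_1\otimes\dots\otimes a_m)=(a_1\psi\partial_1)\cdots(a_m\psi\partial_1)\,v .$$
An element $b\in A^{\otimes m}$ gives a field $b(\mathbf z)$ in the variables $z_1,\dots,z_m$.

Substitute (2.1) into the definition of $\mu$. Move each $\beta_1(z_j)_+$ to the left and each $\beta_1(z_j)_-$ to the right. Every commutator contributes a derivative and a factor $\pm(z_i-z_j)^{-1}$. Using also the locality of the currents, we obtain a finite sum
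$$\mu(b)=\operatorname{Res}\sum_{J,\sigma}\ \prod_{j\in J}\beta_1(z_j)_+\cdot(\partial^\sigma b)(\mathbf z)\,w_{J,\sigma}(\mathbf z). \tag{5.2}$$
Here $\partial^\sigma$ is a monomial in the derivations $\partial_i$ of the $m$ factors. The series $w_{J,\sigma}$ lie in $\mathcal F_U[[\mathbf z]][z_i^{-1},(z_i-z_j)^{-1}]$ and do not depend on $b$. The residue is taken in the domain $|z_1|>\dots>|z_m|$, and it sees only the component of total degree $-m$. Every polynomial in the $\gamma^i_n$ with $n<0$ that kills $v$ also kills all the $w_{J,\sigma}$.

Let $b_j\in A^{\otimes m}$ be the antisymmetrization of the $m$ functions that define $r_j$. Expanding the determinant gives
$$b_j(\mathbf z)=\Delta r_j+\varepsilon_j(\mathbf z),\qquad \Delta=\det(z_p^{\,i})_{-d\le i\le d,\ 1\le p\le m}.$$
The polynomial $\Delta$ has total degree $0$. Modulo $\mathfrak n$, the series $\varepsilon_j$ has only terms of positive total degree. Hence a product of $p$ factors $\varepsilon_j$, applied to $w_{J,\sigma}$, has only terms of total degree at least $p-C'$, with $C'$ independent of $p$.

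Now put $b=P(b_1,b_2,\dots)$ in (5.2), with $P\in\mathcal P_n$. Apply the chain rule, and expand the derivatives of $P$ by Taylor's formula at $\Delta r$. By the degree estimate, only derivatives of order bounded independently of $n$ contribute. The $r_j$ commute with $\beta_1(z)_+$. So for large $n$,
$$\mu\big(P(b_1,b_2,\dots)\big)=\sum_{|\alpha|\le C}(\partial^\alpha P)(r)\operatorname{Res}\big(\Delta^{n-|\alpha|}w_\alpha(\mathbf z)\big).$$
The elements $w_\alpha(\mathbf z)\in\mathcal F_U\otimes\mathbb C[z_i^{\pm1},(z_i-z_j)^{-1}]$ do not depend on $n$ or $P$. The right side defines $c_n\in G$, and all the $c_n$ lie in one finite-dimensional subspace.

It remains to show that $\mu(b_1^n)\ne0$ for even $n$. Grade $\mathcal F_U$ by the degree in the variables $\beta$. The component of $\mu(b_1^n)$ of highest possible degree is the top component of $v$ multiplied by
$$\operatorname{Res}\ \bar b_1(\mathbf z)^n\prod_{j=1}^m\beta_1(z_j)_+\bar\psi(z_j)\ \in\ \mathcal O(Z_U)[\beta].$$
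Evaluate this polynomial at an arc $\zeta$ with $r_1(\zeta)\ne0$. Since $\psi$ has a pole along $\zeta$, we may specialize $\beta_1(z)_+$ to $1/(z\bar\psi(z))\in\mathbb C[[z]]$. The result is $r_1(\zeta)^n$ times the constant term of $\Delta^n$. On the torus $|z_p|=1$ we have $\Delta^2=(-1)^d|\Delta|^2$. So this constant term is non-zero for even $n$. ∎

**Lemma 5.3.** *For every $\eta\in\mathcal B$ and every sufficiently large $e$, the inclusion $\eta\,c_n(u_1^e\mathcal P_{n-e})\subset S$ holds for all the $c_n$ with $n\geq e$.*

**Proof.** Consider the free field module $G[u_1^{-1}]$, with the action of $\mathbb C[u_j/u_1]$. The function $r_1$ acts invertibly on it, and $u_j/u_1-r_j/r_1$ acts locally nilpotently. By Cramer's rule,
$$r_1\equiv\sum_{i=1}^m r_{i+1}\bar f_i(z)\pmod{z^{d+1}}.$$
Hence $1-\sum_i(u_{i+1}/u_1)f_i$ is small. All the $f_i$ are divisible by $g$, so Lemma 3.3 applies.

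Clearing denominators, we find that for large $e$ the operator $u_1^e\eta$ agrees on $G_0$ with an element of $\mathcal P_e\otimes U(\mathfrak g)$. Therefore $\eta\,c_n(u_1^e\mathcal P_{n-e})\subset U(\mathfrak g)c_n(\mathcal P_n)\subset S$. ∎

**Proof of Proposition 5.1.** We first reduce the $c_n$ to operators of order zero. The operators $r_1u_j-r_ju_1$ and the $\gamma^i_p$ with $p<0$ commute with each other. Only finitely many monomials in them act non-trivially on $G_0$.

For each $n$, choose such a monomial $\pi$ of maximal degree for which $c'=\pi c_n$ is non-zero on $\mathcal P_{n'}$, where $n'=n-\deg_u\pi$. Passing to an infinite set of values of $n$, we may assume that $\pi$ does not depend on $n$. By maximality, $\mathfrak n\,c'(\mathcal P_{n'})=0$, and $r_1c'(u_jP)=r_jc'(u_1P)$ for $P\in\mathcal P_{n'-1}$. It follows that
$$r_1^{n'}c'(P)=P(r)\,c'(u_1^{n'})\qquad (P\in\mathcal P_{n'}).$$

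By (5.1), $c'(u_1^{n'})=r_1^{n'-C}w_n$. Here $C$ does not depend on $n$, and the $w_n$ lie in a fixed finite-dimensional space. Multiplication by $r_1$ is injective on $\mathcal F_U$. Thus
$$r_1^Cc'(P)=P(r)w_n\quad(P\in\mathcal P_{n'}),\qquad w_n\ne0,\qquad\mathfrak nw_n=0 .$$

By Lemma 4.1, we may choose a finite-dimensional space $H$ with $R_d=\mathbb C[V]H$, and an integer $l$ with $1\in V+\dots+V^l$. Write $\pi=\sum\eta_pP_p$ with $\eta_p\in\mathcal B$ and $P_p\in\mathcal P_{n-n'}$. Apply Lemma 5.3 to the operators $\varphi\, r_1^{C+i}\eta_p$, where $\varphi$ runs over a basis of $H$ and $0\le i\le l$. We get one exponent $e$ such that, for all large $n$ in our set,
$$H\,V^{n'-e}\,r_1^{e+i}w_n\subset S\qquad(0\le i\le l).$$

Put $w'_n=r_1^{e+l}w_n$. Since $r_1\in V$, we obtain $HV^jw'_n\subset S$ for $n'-e-l\le j\le n'-e$. The inclusion $V^j\subset V^{j+1}+\dots+V^{j+l}$ extends this, by descending induction, to all $0\le j\le n'-e$.

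The vectors $w'_n$ span a finite-dimensional space killed by $\mathfrak n$. Inside it, consider the subspaces
$$\{w\mid HV^jw\subset S\text{ for all }j\le p\},\qquad p=0,1,2,\dots.$$
They decrease with $p$, and all of them are non-zero. Any non-zero vector in their intersection has the required properties. ∎

## 6. Irreducibility.

**Proof of Theorem 1.2(a).** The cohomology was computed in Corollary 4.3. Let $S\subset F$ be a non-zero submodule, and take $w$ as in Proposition 5.1.

We now make a different choice of the functions $r_j$. By Proposition 4.2, there are finitely many $\hat r_j\in\mathcal R$ whose images $r_j=\rho(\hat r_j)$ generate $R_d$. Let $\mathcal P=\mathbb C[u_j]$, and let $G_U=G(r)$ for each of the fixed charts $U$. Let $G_S$ be the space of linear maps $\mathcal P\to S$ that belong to every $G_U$. It is a module over $\mathcal P\otimes U(\mathfrak g)$.

Put $c_0(P)=P(\hat r)w$. Since $\mathfrak nw=0$ in the chart of Section 5, the values of $c_0$ lie in $R_dw\subset S$. By Taylor's formula, $c_0$ lies in every $G_U$. Thus $c_0\in G_S$.

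Since $Z_d$ is affine, we can choose finitely many $\theta\in\mathcal P$ whose images $\theta(r)$ are non-zero and generate the unit ideal of $R_d$, such that each open set $\{\theta(r)\ne0\}$ lies over one chart $U$.

Fix such a pair $\theta,U$. By Lemma 4.1(a), there is $f\in R_d[\theta(r)^{-1}]\otimes A_d$ whose expansion agrees with that of $1/g$ modulo $z^{d+1}$. Since $d\geq\nu$, we have $1-gf=O(z)$. Lift the coefficients of $f$ to $\mathcal P[\theta^{-1}]$. Then $1-gf$ is small on $G_U[\theta^{-1}]$, because the $u_j-r_j$ are locally nilpotent. Lemma 3.3 gives
$$\theta^n\eta c\in G_S\quad\text{for } c\in G_S,\ \eta\in\mathcal B\text{ and all large }n. \tag{6.1}$$

We claim that $G_S$ is stable under $\mathcal R$. Let $\omega\in\mathcal R$ and $c\in G_S$. In each chart, $\omega$ acts on $c$ as some element of $\mathcal B$. By (6.1), the ideal $\{P\in\mathcal P\mid P\omega c\in G_S\}$ contains a power of each $\theta$. It also contains a power of each element of the kernel of $\mathcal P\to R_d$, since these elements act locally nilpotently on $G_U$. So it is the unit ideal, which proves the claim. Consequently $S'=\{c(1)\mid c\in G_S\}$ is an $\mathcal R$-submodule contained in $S$.

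Let $w'\in F$, and fix $\theta,U$ as above. Since $\mathcal F_U$ is a simple $\mathcal B$-module, $w'=\eta w$ for some $\eta\in\mathcal B$. By (6.1), $\theta^n\eta c_0\in G_S$ for some $n$. The operator $\theta(\hat r)-\theta$ commutes with $\theta$ and is nilpotent on $\eta c_0$. So, for large $p$,
$$\theta(\hat r)^p\eta c_0\in\mathcal R\,\mathcal P\,\theta^n\eta c_0\subset G_S .$$
Evaluating at $1$ gives $\theta(\hat r)^pw'\in S'$.

Thus the ideal $\{\omega\in\mathcal R\mid\omega w'\in S'\}$ contains a power of each $\theta(\hat r)$. It also contains a power of each element of $\ker\rho$. So it is the unit ideal, and $w'\in S$. Hence $S=F$.

Finally, suppose that $F(W,k)\cong F(W',k')$ with $(W,k)\neq(W',k')$. Section 5 and the proof of (6.1) apply without change to the direct sum of the two sheaves. Take for $S$ the graph of the isomorphism, and write $w=(w_1,w_2)$. Then $w_1\neq0$.

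The modules $L$ and $L'$ are simple and non-isomorphic. By Jacobson's density theorem, some $\eta$ in the algebra generated by $\widehat{gl}_N$ and the Virasoro algebra sends $w$ to $(w_1,0)$. By (6.1), $(\theta(\hat r)^nw_1,0)\in S$. This vector is non-zero, because $\theta(\hat r)$ acts by multiplication by $\theta(r)\ne0$ up to terms that lower the degree in $\beta$. A graph contains no such vector. ∎

**Proof of Theorem 1.2(b).** Suppose that $F$ is simple, and write $\Omega=\Omega^1(X)$. The subspace $\Omega F$ is a submodule. It is non-zero, since a form with $\rho(\omega)\ne0$ acts injectively. Hence $F=\Omega^nF$ for all $n$, where $\Omega^n$ denotes the span of products of $n$ forms as operators.

Take a standard chart $U$ containing the point $\ell\cap D$, and let $\zeta\in Z_U$ be the germ of $\ell$. Multiplying a non-zero vector of $F$ by a suitable monomial in the $\gamma^i_p$ with $p<0$, we get a vector
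$$0\ne w\in\bigcap_n\Omega^n\mathcal F_U\qquad\text{with}\qquad\mathfrak nw=0 .$$
Thus $w\in\mathcal O(Z_U)\otimes L$. We show that it vanishes to every order at $\zeta$, which is a contradiction.

Fix $n$. An expression of $w$ as an element of $\Omega^n\mathcal F_U$ involves finitely many vectors. They all lie in $\mathcal O(Z_U)\otimes\Lambda^*\otimes L$, for some Artinian local quotient $\Lambda$ of $\mathbb C[\gamma^i_p\mid p<0]$. Here $\Lambda^*\subset\mathbb C[\beta]$ is the dual of $\Lambda$. Forms act on this space through elements of $\mathcal O(Z_U)\otimes\Lambda$.

The affine line $\ell\cap X$ is a section of $s:X\to\mathbb A^1$, and $s$ is smooth along it. We claim that it deforms to a section over $\Lambda$ whose coordinates $x^i(z)$ at infinity have polar parts $\sum_{p<0}\gamma^i_pz^p$.

Indeed, across each small extension of Artinian rings, lifts of the section exist. They form a torsor under $H^0(\ell\cap X,\mathcal N_{\ell/Y})$ tensored with the kernel of the extension. Changing the lift changes the polar part by the polar part of the corresponding section of $\mathcal N_{\ell/Y}$. Every polar part occurs, because $H^1(\ell,\mathcal N_{\ell/Y})=0$. This proves the claim.

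The deformed line gives a $\Lambda$-algebra homomorphism $\sigma:\mathcal O(Z_U)\otimes\Lambda\to\Lambda$ that lifts $\zeta$. It kills every form, since a polynomial form on $\mathbb A^1_\Lambda$ has zero residue at infinity. Hence the Taylor expansion of $w$ at $\sigma$ has no terms of degree less than $n$. The maximal ideal of $\Lambda$ kills $w$, so this expansion is the Taylor expansion of $w$ at $\zeta$. ∎

**Proof of Corollary 1.3.** Let $Y\subset\mathbb P^{n+1}$ be a general hypersurface of degree $e$. By [K, Theorem V.4.3], its scheme of lines is empty if $e\ge2n$. Otherwise it is non-empty and smooth of dimension $2n-1-e$. In the second case $h^0(\mathcal N_{\ell/Y})=2n-1-e=\chi(\mathcal N_{\ell/Y})$, so $H^1(\ell,\mathcal N_{\ell/Y})=0$. A general hyperplane does not contain a given line. Now apply Theorem 1.2. ∎

## Appendix. Characters.

**Proof of Theorem 1.4.** In a chart, let $\mathcal F_j$ be the sum of the eigenspaces of $-t\partial_t$ with eigenvalues $k,\dots,k+j$. It is spanned by the vectors $\xi_1\cdots\xi_pw$ with $w\in\mathcal T(W,k)(U)$, $\xi_i\in t^{-n_i}\mathfrak W_{\ge0}(U)$, $n_i\geq0$ and $\sum n_i\le j$. So it does not depend on the chart.

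The filtration by the degree in $\beta$ does not depend on the chart either. It is the filtration by the annihilators of the powers of $\mathfrak n$. In the topology of pointwise convergence, the closure of $\mathfrak n$ is the set of locally nilpotent operators in the closure of the algebra generated by 1-forms.

Pass to the associated graded sheaf of $\mathcal F_j/\mathcal F_{j-1}$ for this second filtration. Logarithmic forms act on it by multiplication by their residues, and this makes it a vector bundle with fibre $\mathbf F_j$. By (2.1), the vector field $\sum\xi^i\partial_i+ft\partial_t$, with $\xi^i,f\in B$, acts on it in a chart as
$$\sum\xi^i\partial_i+\sum\partial_j\xi^i\,\mathbf E^j_i-(k+j)f+\dots. \tag{A.1}$$
Here $\mathbf E$ is the action of $gl_N$ on the fibre. The omitted terms are constant matrices multiplied by derivatives of $f$ or by higher derivatives of the $\xi^i$.

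These matrices have positive degree for the Euler element of $gl_N$, so they generate a nilpotent algebra of operators on the fibre. The kernels of its powers are subbundles, which do not depend on the chart. On their successive quotients the omitted terms vanish.

Each isotypic component of such a quotient is therefore locally isomorphic, as a module over $\mathcal O_D$ and $\mathfrak W_{\ge0}$, to a sum of copies of a bundle $\mathcal T(W',k+j)$ with $W'$ irreducible. The local isomorphisms differ by constant matrices. A locally constant sheaf in the Zariski topology of an irreducible variety is constant, so the isomorphisms can be chosen globally.

We conclude that $\mathcal F_j/\mathcal F_{j-1}$ has a finite filtration whose quotients add up to $\mathcal T(\mathbf F_j,k+j)$. The first two assertions follow.

For a surface, these quotients are line bundles $K_D^{a+i}\otimes\mathcal N^{k+j}$ with $|i|\le j$. The values $i$ and $-i$ occur equally often. The degrees of these bundles are at least $a\kappa+ke>\kappa$, so their first cohomology vanishes. By Riemann–Roch,
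$$\dim F_j/F_{j-1}=\Big(\big(a-\tfrac12\big)\kappa+(k+j)e\Big)\dim\mathbf F_j .$$
If $24h+1$ is not a square, then $L_{Vir}(h)$ is a Verma module, by the Kac determinant formula at central charge $0$ [KR]. Hence $\sum q^j\dim\mathbf F_j=\prod(1-q^n)^{-4}$, which gives (1.1). ∎

**Example.** Let $Y=\mathbb P^2$ be embedded by conics. It contains no lines, and $X=SO_3/O_2$ is the complexification of the real projective plane. Here $\kappa=-2$ and $e=4$. The line bundles in level $j$ have degree at least $2j+4k-2a$ on $D\cong\mathbb P^1$.

Choose $a$ and $k$ as in Theorem 1.4. Then each irreducible $so_3$-module occurs in $F$ with finite multiplicity, and by (1.1) these multiplicities are not bounded by any polynomial in the highest weight. Thus $\operatorname{Vect}(X)$ has simple Harish-Chandra modules with respect to $so_3$ that do not come from tensor fields.
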